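\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\tg}{\tilde g}
\newcommand{\cT}{\mathcal T}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}

\title{\bf Laplace deconvolution without stability:\\ exact minimax risk and sharp adaptation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
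We study the recovery of a function from $n$ noisy values of its Laplace convolution with a known kernel of order $r$, sampled on an interval $[0,T_n]$. Abramovich, Pensky and Rozenholc obtained the minimax rate $(T_n^2/n)^{2m/(2m+2r+1)}$ over Sobolev balls of smoothness $m$ when the Laplace transform of the kernel has no zeros in the closed right half-plane. They left the unstable case open. We solve the problem with no assumption on the zeros, and for regular designs we find the exact asymptotics of the minimax risk. It is the sum of a Pinsker term and an explicit instability term, and consistent estimation is possible if and only if both tend to zero. A single estimator attains this risk, constant included, over the whole Sobolev scale, however rough the kernel. The order $r$ may be fractional. Zeros on the imaginary axis make the instability term polynomial in $T_n$. Zeros to the right of the axis make it exponential, but their effect is confined to a final stretch of logarithmic length.
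\end{abstract}

\section{Introduction}

\subsection{Formulation and motivation}

Let $g$ be a known kernel on $\R^+$. We wish to estimate $f$ from the observations
\begin{equation}\label{model}
y_i=q(t_i)+\sigma\xi_i,\qquad q(t)=\int_0^t g(t-u)f(u)\,du,\qquad i=1,\dots,n,
\end{equation}
where $0\le t_1\le\dots\le t_n\le T$, the $\xi_i$ are independent standard normal variables, and $\sigma>0$ is known. The horizon $T=T_n$ may grow with $n$. The model describes, for instance, perfusion imaging, where $g$ is the concentration of a contrast agent in a feeding artery, and time-resolved fluorescence, where $g$ is the lamp profile.

Abramovich, Pensky and Rozenholc (2013), referred to below as APR, developed a minimax theory for \eqref{model} under the stability condition
\begin{equation}\label{stable}
\tg(s)=\int_0^\infty e^{-st}g(t)\,dt\ne0\qquad\text{whenever }\re s\ge0.
\end{equation}
This condition can fail for smooth, positive, rapidly decaying kernels. A second peak, of the kind produced by recirculation of a contrast agent, may be enough: $g(t)=e^{-t}(1+ct^3/6)$ violates \eqref{stable} for every $c\ge8$. APR name the unstable case as an open problem in their concluding section.

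\subsection{Difficulty of the problem}

Suppose that $\tg(s_0)=0$ for some $s_0>0$. The function $f(t)=e^{s_0(t-T)}$ has Sobolev norms of order one on $[0,T]$, whereas
\[
|q(t)|=e^{s_0(t-T)}\Big|\int_t^\infty e^{-s_0u}g(u)\,du\Big|\le e^{-s_0T}\|g\|_1 .
\]
Some very smooth functions are thus almost invisible, and smoothing does not help to recover them. The effect cannot be read from $|\tg(i\omega)|$, the quantity that governs deconvolution on the line or the circle. Indeed, $(s-1)/(s+1)^2$ and $1/(s+1)$ have the same modulus on the imaginary axis.

There are two further obstacles. For a general integrable kernel the zeros may be infinite in number or of fractional order, so the resolvent need not be a finite sum of residues. Also, when $f(0)\ne0$ the regression function $q$ inherits the singularities of $g$, so a method that smooths $q$ cannot use all the smoothness of $f$.

\subsection{Existing results}

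Dey, Martin and Ruymgaart (1998) treated the exponential kernel. APR considered kernels with $\tg(s)\sim Bs^{-r}$ for an integer $r$. Under \eqref{stable} they proved that the minimax rate over a Sobolev ball of smoothness $m$ is $(T^2/n)^{2m/(2m+2r+1)}$, and they attained it adaptively. Their range of $m$ is bounded by the smoothness of $g$ and the order of a smoothing kernel. Benhaddou (2017) extended this to long-memory errors, and Benhaddou, Pensky and Rajapakshage (2019) studied a functional version. Both papers retain \eqref{stable}. Comte, Cuenod, Pensky and Rozenholc (2017) proved an oracle inequality for Laguerre projection estimators. It allows general kernels but does not identify the minimax risk, and their asymptotic analysis again uses \eqref{stable}. Vareschi (2015) allows noise in the kernel, in a model where Laguerre coefficients are observed directly.

Exact constants go back to Pinsker (1980). They were obtained by Ermakov (1989) for convolution on the line, and by Golubev and Nussbaum (1990) for regression with nonuniform designs. Sharp adaptation by blockwise shrinkage is due to Efromovich and Pinsker (1984), and Cavalier and Tsybakov (2002) developed it for inverse problems in sequence form.

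Zeros have been studied in two neighbouring settings. For density deconvolution with zeros on the imaginary axis, see Belomestny and Goldenshluger (2021) and Goldenshluger and Kim (2021). In control theory it is well known that zeros in the right half-plane can be inverted backwards in time at the price of a delay (Devasia, Chen and Paden, 1996; Naderi and Khorasani, 2016). We know of no minimax result for \eqref{model} without \eqref{stable}, and of no exact constant for general kernels even with it.

\subsection{Objectives and organization of the paper}

Our aim is to find the minimax risk whatever the zeros of $\tg$ may be. For the design $t_i=iT/n$ we show that the minimax $L_2[0,T]$-risk is asymptotically equivalent to
\begin{equation}\label{headline}
C_*\Big(\frac{\sigma^2T^2}{n}\Big)^{\frac{2m}{2m+2r+1}}+\frac{\sigma^2T}{n}\int_0^T(T-t)\psi^2(t)\,dt
\end{equation}
whenever this expression tends to zero, and that otherwise no estimator is uniformly consistent. Here $C_*$ is explicit and $\psi$ is a contour integral of $e^{st}/\tg(s)$. We construct an estimator that attains \eqref{headline} without knowing the smoothness or the radius of the ball.

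Section 2 gives the lower bounds, an inversion formula, the estimator and its risk. It ends with the exact risk on a slightly shorter interval. Section 3 evaluates the second term of \eqref{headline} and gives examples. Section 4 is a discussion, and the Appendix contains the proofs.

\section{Main results}

\subsection{Notations and assumptions}

We write $\|\cdot\|$ and $\|\cdot\|_I$ for the norms of $L_2(\R)$ and $L_2(I)$. Put $e_\omega(t)=e^{i\omega t}$ and $\jb\omega=(1+\omega^2)^{1/2}$. The Fourier transform of $u$ is $\mathcal Fu(\omega)=\int u\,e_{-\omega}$, and $a(D)$ is the Fourier multiplier with symbol $a(\omega)$. Let $\|u\|_{H^m}=\|\jb D^mu\|$. The Sobolev ball $W^m(A)$ consists of the restrictions to $\R^+$ of real functions with $\|f\|_{H^m}\le A$. For integer $m$ the corresponding norm is equivalent to the usual Sobolev norm on $\R^+$. For $T'\le T$ set
\[
R_n(T')=\inf_{\hat f}\sup_{f\in W^m(A)}\E\|\hat f-f\|^2_{[0,T']},\qquad R_n=R_n(T).
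\]
Throughout,
\[
\eps^2=\frac{\sigma^2T}{n},\qquad \delta=\frac{\sigma^2T^2}{n},\qquad L=\log\frac1\delta,\qquad \gamma=\frac{2m}{2m+2r+1}.
\]
The letters $c,C$ denote positive constants that do not depend on $n$ or on $f\in W^m(A)$. The following two assumptions are always in force.
\begin{itemize}
\item[(G)] $g\in L_1(\R^+)$ is real, and there are $r>0$ and $B\ne0$ such that $s^r\tg(s)\to B$ as $|s|\to\infty$, $\re s\ge0$.
\item[(F)] $m>0$ and $m+r>1/2$.
\end{itemize}
Assumption (F) makes $q$ continuous, so that \eqref{model} is meaningful. The kernels of APR satisfy (G), since for them $s^r\tg(s)-g^{(r-1)}(0)$ is the Laplace transform of $g^{(r)}\in L_1$. For the horizon we shall usually assume
\begin{itemize}
\item[(T)] $T\ge1$ and $T^2/n\to0$.
\end{itemize}

Let $t_0=0$, $I_i=(t_{i-1},t_i]$ for $i<n$, $I_n=(t_{n-1},T]$, and $\Delta_i=|I_i|$. Given a continuous function $p>0$ on $[0,1]$, consider the following conditions, uniform in $i$:
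\begin{itemize}
\item[(D$^+$)] $n\Delta_i/T\le p(t_i/T)+o(1)$;
\item[(D$^-$)] $p(t_i/T)-o(1)\le n\Delta_i/T\le C$.
\end{itemize}
The design assumption of APR amounts to (D$^+$) with constant $p$. We call a design \emph{regular} if both conditions hold with the same $p$. Then $1/p$ is the design density, and $p\equiv1$ for the equispaced design. Write $\bar p=\int_0^1p$ and $p_T(t)=p(t/T)$.

By (G) we can fix $\rho$ so that $\tg(s)\ne0$ for $|s|\ge\rho$, $\re s\ge0$. Let $\Gamma_\rho$ be the half-circle from $-i\rho$ to $i\rho$ through $\rho$, and define the real function
\begin{equation}\label{psi}
\psi(t)=\frac1{2\pi i}\int_{\Gamma_\rho}\frac{e^{st}}{\tg(s)}\,ds,\qquad t\ge0 .
\end{equation}
The two components of the risk are
\begin{align}
P_n&=C_*(\bar p\,\delta)^\gamma,\qquad
C_*=\frac{2m+2r+1}{2r+1}\,A^2\Big(\frac{m}{\pi A^2B^2(m+2r+1)(2m+2r+1)}\Big)^{\gamma},\label{Pn}\\
V_n&=\eps^2\int_0^Tp_T(u)\int_0^{T-u}\psi^2(t)\,dt\,du.\label{Vn}
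\end{align}
Adding a function in $L_2(\R^+)$ to $\psi$ changes $\sqrt{V_n}$ by $O(\sqrt\delta)$. Under (T) it therefore changes $P_n+V_n$ only by a factor $1+o(1)$. In particular the choice of $\rho$ is immaterial: by Cauchy's theorem, passing to $\rho'>\rho$ adds to $\psi$ the inverse Fourier transform of $\1\{\rho<|\omega|<\rho'\}/\tg(i\omega)$. In the same way \eqref{stable} implies $\psi\in L_2(\R^+)$, and then $V_n=o(P_n)$.

\subsection{Lower bounds for the minimax risk}

\begin{theorem}\label{th:lower}
Let (T) hold.
\begin{itemize}
\item[(a)] For every design, $R_n\ge(1+o(1))\,C_*\delta^\gamma$.
\item[(b)] If (D$^-$) holds and $V_n\to0$, then $R_n\ge(1+o(1))(P_n+V_n)$.
\item[(c)] If (D$^-$) holds and $\liminf V_n>0$, then $\liminf R_n>0$.
\end{itemize}
\end{theorem}

The two terms in (b) come from independent parts of a Gaussian prior. One part lives at high frequencies and uses almost all of the Sobolev radius. The other consists of smooth functions that are nearly annihilated by $g$, and it uses a vanishing share of the radius.

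\subsection{Solution of the noiseless equation}

The next result separates the growth of $1/\tg$ at infinity from its singularities, without any description of the latter.

\begin{theorem}\label{th:inverse}
There are a real function $\psi_0\in C^\infty[0,\infty)$ and a function $S$, continuous for $\re s\ge0$ and analytic for $\re s>0$, such that
\[
1/\tg(s)=S(s)+\tilde\psi_0(s)\quad(\re s>\rho+1),\qquad s^{-r}S(s)\to1/B\quad(|s|\to\infty).
\]
Moreover, $\psi_0(0)=0$, $\psi-\psi_0\in L_2(\R^+)$, and
\begin{equation}\label{bern}
\|\psi_0'\|_{[0,x]}\le C\big(\|\psi_0\|_{[0,x]}+1\big)\qquad\text{for all }x>0.
\end{equation}
The Fourier multiplier with symbol $S(i\omega)$, also denoted by $S$, is causal: if $u$ vanishes on $(-\infty,x)$, so does $Su$. For $f\in L_2(\R^+)$, with all functions extended by zero to $t<0$,
\begin{equation}\label{inversion}
f=Sq+\psi_0*q .
\end{equation}
\end{theorem}

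Inequality \eqref{bern} says that the unstable part of the inverse stays at bounded frequencies, however fast it grows. This is why $P_n$ and $V_n$ do not interact.

\subsection{Adaptive estimation}\label{sec:est}

We invert first and smooth afterwards, so that only the smoothness of $f$ matters. Put
\[
\bar Y=\sum_i y_i\1_{I_i},\qquad Z=S\bar Y+\psi_0*\bar Y .
\]
The statistic $Z$ is a distribution, which we cut into blocks. For a linear map $\mathcal A$ into a Hilbert space and a number $a>0$, the shrunken version of the block $X=\mathcal AZ$ is
\begin{equation}\label{stein}
\cT(X)=\Big(1-\frac{(\sqrt v+La)^2}{\|X\|^2}\Big)_+X,\qquad v=\sigma^2\sum_i\|\mathcal AS\1_{I_i}\|^2 .
\end{equation}
This is a penalized Stein rule in the spirit of Cavalier and Tsybakov (2002). The variance $v$ counts only the noise that passes through $S$.

\emph{Interior.} Fix a smooth nondecreasing $\chi_1$, equal to $0$ for $t\le1/2$ and to $1$ for $t\ge1$. Let $\chi(t)=\chi_1(Lt)\chi_1(L(T-t))$. Put $\omega_j=L^2(1+1/L)^j$, and let $J$ be the first index with $\omega_J\ge1/\delta$. Let $\Pi_j$ be the orthogonal projection of $L_2(\R)$ onto the frequencies in $\cB_j$, where $\cB_0=\{|\omega|\le\omega_0\}$ and $\cB_j=\{\omega_{j-1}<|\omega|\le\omega_j\}$. We estimate $\chi f$ by
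\[
\hat F=\Pi_0(\chi Z)+\sum_{j=1}^J\cT\big(\Pi_j(\chi Z)\big),
\]
using $a_j=\sqrt\delta\,\omega_j^r$ in the $j$th block.

\emph{Ends.} By Dur\'an (1989), every sequence is the moment sequence of a Schwartz function supported in $[0,\infty)$. Choose such a real function $K$ with $\int K=1$ and $\int t^kK(t)\,dt=0$ for all $k\ge1$. One-sided kernels of this kind were used by Rychkov (1999) to handle all orders of smoothness at once. Fix $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ on $[-1/2,1/2]$, and define
\[
(\cK_ju)(t)=\int2^jK(2^j(x-t))\chi_0(x)u(x)\,dx,\qquad 0<t<1/L .
\]
Let $J'$ be the first index with $2^{J'}\ge1/\delta$. On $(0,1/L)$ put
\[
\hat f^{\,e}=\cK_0Z+\sum_{j=1}^{J'}\cT\big((\cK_j-\cK_{j-1})Z\big),
\]
using the norm of $L_2(0,1/L)$ and $a'_j=\sqrt\delta\,2^{jr}$ in the $j$th block. On $(T-1/L,T)$ use the mirror images of the $\cK_j$. The estimator is
\begin{equation}\label{estimator}
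\hat f_n=\hat F+(1-\chi)\hat f^{\,e}.
\end{equation}
Under (T) it is defined for all large $n$. It does not depend on $m$, $A$ or $p$.

\subsection{Sharp adaptive minimaxity}

\begin{theorem}\label{th:upper}
Let (T) and (D$^+$) hold. For every $m$ satisfying (F) and every $A>0$,
\[
\sup_{f\in W^m(A)}\E\|\hat f_n-f\|^2_{[0,T]}\le(1+o(1))(P_n+V_n).
\]
\end{theorem}

Under \eqref{stable}, Theorems \ref{th:lower}(a) and \ref{th:upper} recover the minimax rate of APR under their design assumption, with no upper limit on $m$. In general the two theorems give the main result of the paper.

\begin{corollary}\label{cor:main}
\begin{itemize}
\item[(a)] If the design is regular, (T) holds and $V_n\to0$, then
\[
R_n\sim\sup_{f\in W^m(A)}\E\|\hat f_n-f\|^2_{[0,T]}\sim P_n+V_n .
\]
\item[(b)] If $c\le n\Delta_i/T\le C$ for all $i$, then for every sequence $T\ge1$
\[
R_n\asymp\min\Big\{1,\ \Big(\frac{T^2}{n}\Big)^\gamma+\frac Tn\int_0^T(T-t)\psi^2(t)\,dt\Big\}.
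\]
\end{itemize}
\end{corollary}

We can also say exactly when the rate of APR is valid. The condition is strictly weaker than \eqref{stable}; see Example \ref{ex:frac}.

\begin{corollary}\label{cor:iff}
For the equispaced design, $R_n\asymp(T^2/n)^\gamma$ holds for all horizons satisfying (T) if and only if $\psi\in L_2(\R^+)$.
\end{corollary}

\subsection{Estimation away from the right endpoint}

Zeros on the imaginary axis and zeros to its right act differently. To separate them we assume
\begin{itemize}
\item[(Z)] $\tg$ extends analytically to a neighbourhood of each of its imaginary zeros.
\end{itemize}
This holds if there are no such zeros, or if $e^{ct}g(t)$ is integrable for some $c>0$. Under (Z) there are finitely many zeros with $\re s\ge0$. Let $\psi_\im(t)$ and $\psi_+(t)$ be the sums of the residues of $e^{st}/\tg(s)$ at the zeros with $\re s=0$ and $\re s>0$, respectively. Let $V_n^\im$ be \eqref{Vn} with $\psi_\im$ in place of $\psi$.

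\begin{theorem}\label{th:short}
Let (Z) and (T) hold, let $T/\log n\to\infty$, and let the design be regular. Suppose that $\tg$ has zeros with positive real part, and let $s_*$ be the smallest of these real parts. Put $T'=T-L/(2s_*)$. If $V_n^\im\to0$, then
\[
R_n(T')\sim P_n+V_n^\im,
\]
and this risk is attained by an estimator that does not depend on $m$ or $A$. If $\liminf V_n^\im>0$, then $\liminf R_n(T')>0$.
\end{theorem}

In this setting $V_n\to\infty$ by Proposition \ref{prop:V} below, so consistency on $[0,T]$ is impossible. If there are no imaginary zeros, giving up the last $O(\log n)$ units of time restores the risk $P_n$ of the stable case.

\section{Examples}

\subsection{Explicit form of the instability term}

Suppose that \eqref{stable} fails, and let $s^*\ge0$ be the largest real part of a zero of $\tg$. If $s^*=0$, assume (Z). Let $\alpha$ be the largest multiplicity of a zero on the line $\re s=s^*$. Let $s_1,\dots,s_k$ be the zeros of that multiplicity on that line, and put $d_l=\alpha/\tg^{(\alpha)}(s_l)$.

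\begin{proposition}\label{prop:V}
Let $T\to\infty$.
\begin{itemize}
\item[(a)] If $s^*=0$, then
\[
V_n\sim\frac{\sigma^2T^{2\alpha+1}}{n}\,\frac{\sum_l|d_l|^2}{2\alpha-1}\int_0^1p(x)(1-x)^{2\alpha-1}dx .
\]
\item[(b)] If $s^*>0$, then
\[
V_n\sim\frac{\sigma^2p(0)}{n}\,T^{2\alpha-1}e^{2s^*T}\,\Theta(T),\qquad
\Theta(T)=\int_0^\infty x\Big|\sum_ld_le^{(s_l-s^*)T}e^{-s_lx}\Big|^2dx,
\]
and $\Theta$ is bounded away from zero and infinity.
\end{itemize}
\end{proposition}

For regular designs, consistency in case (a) is therefore equivalent to $T=o(n^{1/(2\alpha+1)})$. In case (b) it is lost once $T\ge(\log n)/(2s^*)$.

\subsection{Two families of kernels}

In both examples the design is equispaced and $T\to\infty$.

\begin{example}
Let $g(t)=e^{-t}(1+ct^3/6)$ with $c>0$. Then $r=B=1$ and $\tg(s)=((s+1)^3+c)/(s+1)^4$. The rightmost zeros are $-1+c^{1/3}e^{\pm i\pi/3}$.

If $c<8$, then $R_n\sim C_*(\sigma^2T^2/n)^{2m/(2m+3)}$ whenever $T=o(n^{1/2})$.

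If $c=8$, these zeros are $\pm i\sqrt3$ and $|d_l|=4/3$. For $T=o(n^{1/3})$,
\[
R_n\sim C_*\Big(\frac{\sigma^2T^2}{n}\Big)^{\frac{2m}{2m+3}}+\frac{16\,\sigma^2T^3}{9n}.
\]
The second term dominates when $T\gg n^{3/(2m+9)}$.

If $c=27$, then $s^*=1/2$. For $T=b\log n$,
\[
R_n\asymp\min\Big\{1,\ \Big(\frac{\log^2n}{n}\Big)^{\frac{2m}{2m+3}}+n^{b-1}\log n\Big\}.
\]
The exponent of $n$ starts to deteriorate at $b=3/(2m+3)$, and consistency fails from $b=1$ on.
\end{example}

\begin{example}\label{ex:frac}
Let $\tg(s)=s^\alpha(1+s)^{-r-\alpha}$ with $0<\alpha<1/2$. The binomial series of $(1-(1+s)^{-1})^\alpha$ has summable coefficients, so $g\in L_1$ and (G) holds. Condition \eqref{stable} fails at $s=0$. However, $\Gamma_\rho$ can be moved onto $[-i\rho,i\rho]$, where $1/\tg$ is square integrable. Hence $\psi\in L_2$, and $R_n\sim P_n$ under (T).
\end{example}

\section{Discussion}

The minimax risk in Laplace deconvolution has two sources. The decay of $\tg$ at infinity produces $P_n$, which depends on the smoothness of $f$. The zeros of $\tg$ produce $V_n$, which does not depend on $m$ or $A$, so extra smoothness cannot compensate for an unstable kernel. The estimator \eqref{estimator} reflects this: it passes the unstable noise through its lowest block unchanged and shrinks only the higher blocks.

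Our exact constants require a regular design. When $V_n$ stays away from zero we determine only the order of the risk. We also take the kernel as known, so the second question raised by APR, on estimated kernels, is not addressed here. Proposition \ref{prop:V} suggests that its answer will be sensitive to errors in the location of the zeros.

\section{Appendix}

Remainder terms are uniform over $f\in W^m(A)$, and all arguments apply along subsequences.

\subsection*{Proof of Theorem \ref{th:inverse}}

Let $\Omega=\{\rho<|z|<\rho+1,\ \re z>0\}$ and $w(z)=z/(2\pi|z|\tg(z))$. With $dA$ denoting area, put
\[
\psi_0(t)=\int_\Omega w(z)(e^{zt}-e^{-t})\,dA(z),\qquad
H(s)=\int_\Omega w(z)\Big(\frac1{s-z}-\frac1{s+1}\Big)dA(z).
\]
In polar coordinates, $\int_\Omega w(z)e^{zt}dA$ is the average of \eqref{psi} over radii in $[\rho,\rho+1]$. Hence $\psi_0$ is real and $\psi-\psi_0\in L_2(\R^+)$. Clearly $\psi_0(0)=0$.

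Since $w$ is bounded, $H$ is continuous for $\re s\ge0$. It is $O(|s|^{-2})$ at infinity and equals $\tilde\psi_0$ for $\re s>\rho+1$. In the open half-plane, $\bar\partial H=\pi w\1_\Omega$ in the sense of distributions. Let $\vartheta(s)=\min\{1,(|s|-\rho)_+\}$, and read $\vartheta/\tg$ as zero for $|s|\le\rho$. Since $\bar\partial|s|=s/(2|s|)$, we also have $\bar\partial(\vartheta/\tg)=\pi w\1_\Omega$. By Weyl's lemma,
\[
S=\vartheta/\tg-H
\]
is analytic for $\re s>0$. It is continuous up to the boundary, and $s^{-r}S(s)\to1/B$.

For an integer $k\ge r+1$, the function $S(s)/(1+s)^k$ belongs to the Hardy space $\mathcal H^2$ of the half-plane. By the Paley--Wiener theorem, $S$ is $(1+d/dt)^k$ composed with convolution by a function in $L_2(\R^+)$, so it is causal. Formula \eqref{inversion} follows by taking Laplace transforms.

To prove \eqref{bern}, let $Q(s)=s(1-\tg(s)S(s))$. This function is analytic in the half-plane and continuous on its closure. For $|s|>\rho+1$ it equals $s\tg(s)H(s)=O(|s|^{-r-1})$. Thus $Q$ is bounded, and $Q$ and $QS$ belong to $\mathcal H^2$. They are the Laplace transforms of some $u_1,u_2\in L_2(\R^+)$. For $\re s>\rho+1$,
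\[
s\tilde\psi_0=Q/\tg=Q\tilde\psi_0+QS,\qquad\text{that is,}\qquad \psi_0'=u_1*\psi_0+u_2 .
\]
On $[0,x]$ we may replace $\psi_0$ by $\psi_0\1_{[0,x]}$ in the convolution. Plancherel's theorem then gives $\|\psi_0'\|_{[0,x]}\le\sup|Q|\,\|\psi_0\|_{[0,x]}+\|u_2\|$. \qed

\subsection*{Proof of Proposition \ref{prop:V}}

(a) Subtract from $1/\tg$ its principal parts at the imaginary zeros. For the remainder, $\Gamma_\rho$ can be moved onto $[-i\rho,i\rho]$, which gives a function in $L_2$. The principal parts contribute $\psi_\im(t)$ minus an integral over the left half-circle, and that integral is $O(1/(1+t))$. So $\psi-\psi_\im\in L_2$. Now $\psi_\im(t)=t^{\alpha-1}(\sum_ld_le^{s_lt}+o(1))$, and the $s_l$ are distinct and imaginary. Hence $\int_0^x\psi^2\sim x^{2\alpha-1}\sum_l|d_l|^2/(2\alpha-1)$. Substitute this in \eqref{Vn}.

(b) Choose $0<c<s^*$ so that every zero with $\re s\ge c$ has real part $s^*$. Moving the part of $\Gamma_\rho$ with $\re s>c$ onto the line $\re s=c$ gives $\psi(t)=t^{\alpha-1}(\sum_ld_le^{s_lt}+o(e^{s^*t}))$. The formula follows by dominated convergence from
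\[
V_n=\eps^2\int_0^T\psi^2(T-x)\int_0^xp_T(u)\,du\,dx.
\]
The functions $e^{-s_lx}$ are linearly independent, so $\Theta(T)\asymp\sum_l|d_l|^2$. \qed

\subsection*{Auxiliary facts}

Define $h$ and $\Lambda=\bar p\,\delta h^{-2r-1}/(\pi B^2)$ by
\begin{equation}\label{hdef}
A^2h^{2m}=\Lambda\int_0^1x^{m+2r}(1-x^m)\,dx .
\end{equation}
Then $h\asymp\delta^{1/(2m+2r+1)}$, and evaluation of the integrals gives
\begin{equation}\label{pinsker}
P_n=\Lambda\int_0^1x^{2r}(1-x^m)\,dx=A^2h^{2m}+\Lambda\int_0^1x^{2r}(1-x^m)^2dx .
\end{equation}

For $T'\le T$ introduce the seminorm
\[
|\phi|_{T'}^2=\eps^2\int_0^{T'}p_T(u)\int_0^{T'-u}\phi^2(t)\,dt\,du .
\]
We have $V_n=|\psi|_T^2$ and $|\phi|_{T'}\le C\sqrt\delta\,\|\phi\|$. Theorem \ref{th:inverse} implies
\begin{equation}\label{semi}
|\psi_0|_T=\sqrt{V_n}+O(\sqrt\delta),\qquad |\psi_0'|_T\le C(|\psi_0|_T+\sqrt\delta).
\end{equation}

The next lemma is a step-function approximation of the kind used by Brown and Low (1996). Put $\bar q=\sum_iq(t_i)\1_{I_i}$ and $d=\bar q-q\1_{[0,T]}$.

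\begin{lemma}\label{lem:disc}
There is $\beta\in(1/2,1)$ such that $q=g*(f\1_{\R^+})$ satisfies $\|q\|_{H^\beta}\le C\|f\|_{H^m}$. If (T) holds and $\max\Delta_i\le CT/n$, then $\|d\|\le o(\eps)\|f\|_{H^m}$.
\end{lemma}

\begin{proof}
By (F) we can choose $m'\in[0,1/2)$ with $m'\le m$, and $\beta\in(1/2,1)$ with $\beta\le m'+r$. Multiplication by $\1_{\R^+}$ is bounded on $H^{m'}(\R)$ (Lions and Magenes, 1972, Chapter 1, Section 11), and $|\tg(i\omega)|\le C\jb\omega^{-r}$. This gives the first claim. The Sobolev embedding on an interval, rescaled, gives
\[
\|q-q(t_i)\|^2_{I_i}\le C\Delta_i^{2\beta}\int_{I_i}\int_{I_i}\frac{|q(x)-q(x')|^2}{|x-x'|^{1+2\beta}}\,dx\,dx'.
\]
Summing over $i$, we get $\|d\|^2\le C(T/n)^{2\beta}\|q\|^2_{H^\beta}$, and $(T/n)^{2\beta}=o(\eps^2)$.
\end{proof}

\subsection*{Proof of Theorem \ref{th:lower}}

We begin with the usual passage from a Gaussian prior to the minimax risk.

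\begin{lemma}\label{lem:bayes}
Let $f$ have a centred Gaussian prior on $H^m(\R)$, depending on $n$, with $\mathbb P(\|f\|_{H^m}>A)\to0$. Let $b_n$ be its Bayes risk for the loss $\|\cdot\|^2_{[0,T']}$, and let $e_n=\E\|f\|^2_{[0,T']}$. Then $R_n(T')\ge b_n-o(e_n)$.
\end{lemma}

\begin{proof}
Fix $N$, and let $\mathcal E=\{\|f\|_{H^m}\le A,\ \|f\|^2_{[0,T']}\le Ne_n\}$. Since $\E\|f\|^4_{[0,T']}\le3e_n^2$, the probability $\pi_n$ of $\mathcal E^c$ is at most $3N^{-2}+o(1)$. Project any estimator onto the ball of radius $\sqrt{Ne_n}$ in $L_2(0,T')$. This does not increase its loss on $\mathcal E$. By the Cauchy--Schwarz inequality,
\[
b_n\le R_n(T')+e_n\big(2N\pi_n+2\sqrt{3\pi_n}\big)\le R_n(T')+e_n(12/N+o(1)).
\]
Let $N\to\infty$.
\end{proof}

Under (D$^-$) we may replace $p$ by a smooth function strictly below it. This changes $P_n$, $V_n$ and $V_n^\im$ by factors arbitrarily close to one. In the lower bounds we may therefore assume that
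\begin{equation}\label{strongD}
p\text{ is smooth},\qquad p_T(t)\le n\Delta_i/T\le C\quad\text{for all }i\text{ and }t\in I_i\cup\{t_i\}.
\end{equation}
The following statement will also be used for Theorem \ref{th:short}.

\begin{proposition}\label{prop:lower}
Assume (T) and \eqref{strongD}, and let $T'\le T$ with $T'/T\to1$. Let $\phi\in C^\infty(\R)$ be a fixed real function that vanishes for $t\le0$, and put $k=g*\phi$. Suppose that, for large $n$,
\begin{itemize}
\item[(i)] $k$ and $k'$ are integrable;
\item[(ii)] $|\phi^{(j)}|_T\le C_j(|\phi|_{T'}+\sqrt\delta)$ for each $j\ge0$;
\item[(iii)] the operator $u\mapsto p_T^{-1/2}\,k*(p_T^{1/2}u)$ has norm at most $c_0$ on $L_2(0,T)$.
\end{itemize}
If $M=M_n\ge0$ is bounded and $M|\phi|_{T'}\to0$, then
\[
R_n(T')\ge(1+o(1))\Big(P_n+\frac{M^2}{1+c_0^2M^2}\,|\phi|^2_{T'}\Big).
\]
\end{proposition}

\begin{proof}
\emph{The prior.} Fix a small $\eta>0$. Constants may depend on $\eta$, except in factors of the form $1-C\eta$. Take $\varphi_*\in C_c^\infty(0,1)$ with $\varphi_*^2\le p$ and $\int\varphi_*^2\ge(1-\eta)\bar p$. Put $\varphi(t)=\varphi_*(t/T)$, which is supported in $(0,T')$ for large $n$. Let $\cB=\{\eta\le|h\omega|\le1\}$ and
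\[
b(\omega)=(|h\omega|^{-m}-1)^{1/2}\1_\cB(\omega),\qquad a(\omega)=\eps|B|^{-1}|\omega|^rb(\omega).
\]
For $u=(u_1,u_2)$ in the real Hilbert space $L_2(\R)\oplus L_2(0,T)$ define $\Phi u=\Phi_1u_1+\Phi_2u_2$, where
\[
\Phi_1u_1=\varphi\,a(D)u_1,\qquad \Phi_2u_2=M\eps\,\phi*(p_T^{1/2}u_2)\quad\text{on }[0,T].
\]
We extend $\Phi_2u_2$ to $\R$ by a linear extension operator $H^{\lceil m\rceil}(0,T)\to H^{\lceil m\rceil}(\R)$ whose norm is bounded uniformly in $T\ge1$. The prior is $f=\Phi U$, where $U=(U_1,U_2)$ is standard Gaussian white noise.

Since $\mathcal F\varphi(x)=T\mathcal F\varphi_*(Tx)$, we have $\|\varphi e_\omega\|_{H^m}\sim|\omega|^m\|\varphi\|$ uniformly on $\cB$. By \eqref{hdef}, for large $n$,
\[
\E\|\Phi_1U_1\|^2_{H^m}=\frac1{2\pi}\int a^2\|\varphi e_\omega\|^2_{H^m}d\omega
\le(1+o(1))\Lambda h^{-2m}\int_\eta^1x^{m+2r}(1-x^m)\,dx\le A^2-c .
\]
The squared norm of $\Phi_1:L_2\to H^m$ is $O(\eps^2h^{-2m-2r})=O(h)$, so the variance of $\|\Phi_1U_1\|^2_{H^m}$ tends to zero. By (ii),
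\[
\E\|\Phi_2U_2\|^2_{H^m}\le CM^2\sum_{j\le\lceil m\rceil}|\phi^{(j)}|_T^2\to0.
\]
Thus Lemma \ref{lem:bayes} applies, with $e_n\le C(P_n+M^2|\phi|_{T'}^2)$. The same bounds give $\|\Phi u\|_{H^m}\le C\|u\|$.

\emph{The information operator.} Let $\mathcal Ju=(q(t_i)/\sigma)_{i\le n}$, where $q$ corresponds to $f=\Phi u$. The posterior covariance of $U$ is $(I+\mathcal J^*\mathcal J)^{-1}$. Regarding $\Phi$ as a map into $L_2(0,T')$, we have
\begin{equation}\label{bayes}
b_n=\tr\Phi(I+\mathcal J^*\mathcal J)^{-1}\Phi^* .
\end{equation}
Observe that
\begin{equation}\label{comm}
\theta_n:=\frac1{2\pi}\int|\mathcal F\varphi(x)|\sup_{\omega\in\cB}|\tg(i\omega+ix)-\tg(i\omega)|\,dx=o(h^r).
\end{equation}
Indeed, $\|\mathcal F\varphi\|_1$ is constant, and by (G) the supremum is $o(h^r)$ for $|x|\le h^{-1/2}$. The remaining $x$ contribute less than any power of $h$.

Writing $\varphi$ as a Fourier integral shows that $\|g*(\varphi u)-\varphi\,(g*u)\|\le\theta_n\|u\|$ whenever $u$ has its spectrum in $\cB$. Let $b_1(\omega)=\tg(i\omega)a(\omega)/\eps$, so that $|b_1|=(1+o(1))b$. Since $a\le C\eps h^{-r}$, Lemma \ref{lem:disc} gives
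\[
\big\|\eps^{-1}\bar q-\varphi\,b_1(D)u_1-Mk*(p_T^{1/2}u_2)\big\|_{[0,T]}\le o(1)\|u\| .
\]
By \eqref{strongD}, $\|\mathcal Ju\|^2\le\eps^{-2}\int_0^T\bar q^2/p_T$. On expanding the square, the cross term is
\[
2M\big\langle b_1(D)u_1,\ \varphi\,p_T^{-1}\,k*(p_T^{1/2}u_2)\big\rangle=O(h)\|u_1\|\|u_2\|,
\]
because the first factor has $H^{-1}$-norm $O(h)\|u_1\|$ and, by (i), the second has $H^1$-norm $O(\|u_2\|)$. Using $\varphi^2\le p_T$ and (iii), we obtain the operator inequality
\[
I+\mathcal J^*\mathcal J\le(1+o(1))\big[(1+b^2(D))\oplus(1+c_0^2M^2)\big].
\]
Inversion reverses this inequality. Hence \eqref{bayes} yields
\[
b_n\ge(1+o(1))\Big[\frac{\|\varphi\|^2}{2\pi}\int\frac{a^2}{1+b^2}\,d\omega+\frac{M^2|\phi|^2_{T'}}{1+c_0^2M^2}\Big].
\]
The first term is at least $(1-\eta)\Lambda\int_\eta^1x^{2r}(1-x^m)dx\ge(1-C\eta)P_n$, by \eqref{pinsker}. Apply Lemma \ref{lem:bayes} and let $\eta\to0$.
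\end{proof}

\emph{Parts (b) and (c).} Let $\kappa\in C_c^\infty(0,\eta)$ be a probability density, and take $\phi=S\kappa+\psi_0*\kappa$. Laplace transforms show that $g*\phi=\kappa$. So (i) holds, and (iii) holds with $c_0^2=\max_{|x-x'|\le\eta}p(x)/p(x')$.

All derivatives of $S\kappa$ are in $L_2$. Since $\psi_0(0)=0$, we have $\|\psi_0*\kappa-\psi_0\|_{[0,x]}\le\eta\|\psi_0'\|_{[0,x]}$. By \eqref{semi} and Young's inequality,
\[
|\phi-\psi_0|_T\le C\eta|\psi_0|_T+C_\eta\sqrt\delta,\qquad |\phi^{(j)}|_T\le C_{\eta,j}(|\psi_0|_T+\sqrt\delta),
\]
where $C$ does not depend on $\eta$. For small $\eta$ this gives (ii) with $T'=T$.

If $V_n\to0$, Proposition \ref{prop:lower} applies with any fixed $M$. Since $\delta=o(P_n)$, part (b) follows on letting $M\to\infty$ and $\eta\to0$.

If $\liminf V_n>0$, then $|\phi|_T$ is bounded away from zero. Suppose that $R_n\to0$ along a subsequence, and take $M^2=(\sqrt{R_n}+1/n)/|\phi|_T^2$. Proposition \ref{prop:lower} gives $R_n\ge c(\sqrt{R_n}+1/n)$, a contradiction. This proves (c).

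\emph{Part (a).} Use the same prior with $p\equiv1$ and $\Phi=\Phi_1$. Lemma \ref{lem:bayes}, \eqref{bayes} and \eqref{comm} need no assumption on the design. For any Hilbert--Schmidt operator $X:L_2(0,T)\to L_2(\R)$, completing the square in \eqref{bayes} gives
\[
b_n\ge2\tr\Phi X-\|X\|^2_\HS-\|\mathcal JX\|^2_\HS .
\]
Take $Xu=\lambda(D)(\varphi u)$ with $\lambda=a/(1+b^2)$. Then
\[
\tr\Phi X\ge\frac{(1-\eta)T}{2\pi}\int a\lambda,\qquad \|X\|^2_\HS\le\frac T{2\pi}\int\lambda^2 .
\]
We have $|\varphi|\le1$, and $|g*(\varphi e_\omega)|\le|\tg(i\omega)|+\theta_n$ everywhere for $\omega\in\cB$. Therefore
\[
\|\mathcal JX\|_\HS^2\le\|\mathcal J\lambda(D)\|_\HS^2=\frac1{2\pi\sigma^2}\sum_i\int|g*(\varphi e_\omega)(t_i)|^2a^2\lambda^2d\omega\le(1+o(1))\frac T{2\pi}\int b^2\lambda^2 .
\]
Thus $b_n\ge(1-2\eta+o(1))\frac T{2\pi}\int a^2/(1+b^2)\ge(1-C\eta+o(1))C_*\delta^\gamma$, which proves (a). This argument allows $\sigma$ to depend on $n$, provided that $T\ge1$ and $\delta\to0$. \qed

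\subsection*{Proof of Theorem \ref{th:upper}}

We first bound the risk in one block.

\begin{lemma}\label{lem:block}
Let $X=\theta+b+N$ in a Hilbert space, where $\theta,b$ are nonrandom and $N$ is centred Gaussian with $\E\|N\|^2=v$. Suppose that $\|b\|^2$ and the norm of the covariance operator of $N$ are at most $Ca^2$. The map $\cT$ in \eqref{stein} is 2-Lipschitz, and for large $L$
\begin{align}
(\E\|\cT(X)-\theta\|^2)^{1/2}&\le\min_{\lambda\in\R}\big((1-\lambda)^2\|\theta\|^2+\lambda^2v\big)^{1/2}+C\big(La\sqrt v+L^2a^2\big)^{1/2},\label{blk1}\\
(\E\|\cT(X)-\theta\|^2)^{1/2}&\le3\|\theta\|+Cae^{-cL^2}.\label{blk2}
\end{align}
\end{lemma}

\begin{proof}
Let $\tau=(\sqrt v+La)^2$. The map $x\mapsto x-\cT(x)$ is the identity for $\|x\|^2\le\tau$ and the inversion $\tau x/\|x\|^2$ elsewhere. It is 1-Lipschitz, so $\cT$ is 2-Lipschitz.

For \eqref{blk1} we may therefore take $b=0$, at a cost of $2\|b\|$. The case $\|\theta\|^2+v=0$ is trivial. Otherwise the minimum is the root mean squared error of $\lambda X$ with $\lambda=\|\theta\|^2/(\|\theta\|^2+v)$. Write $\lambda=1-\tau'/\|X\|^2$, where $\tau'=v\|X\|^2/(\|\theta\|^2+v)$. The two shrinkage factors differ by at most $\min\{1,|\tau-\tau'|/\|X\|^2\}$, so $\|\cT(X)-\lambda X\|^2\le|\tau-\tau'|$. Now $\E\tau'=v$ and $\operatorname{Var}\|X\|^2\le Ca^2(\|\theta\|^2+v)$. Hence $\E|\tau-\tau'|\le\tau-v+Ca\sqrt v$, and \eqref{blk1} follows.

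For \eqref{blk2}, the Lipschitz property gives
\[
\|\cT(X)-\theta\|\le3\|\theta\|+\|\cT(b+N)\|\le3\|\theta\|+2(\|N\|+\|b\|-\sqrt\tau)_+ .
\]
It remains to integrate the Gaussian concentration bound $\mathbb P(\|N\|>\sqrt v+x)\le e^{-cx^2/a^2}$.
\end{proof}

Let $\xi=\sigma\sum_i\xi_i\1_{I_i}$, so that $\bar Y=q\1_{[0,T]}+\xi+d$. By (D$^+$), Lemma \ref{lem:disc} and the Cauchy--Schwarz inequality, uniformly in $u\in L_2$,
\begin{equation}\label{noise}
\E|\langle\xi+d,u\rangle|^2=\sigma^2\sum_i\Big|\int_{I_i}u\Big|^2+|\langle d,u\rangle|^2\le(1+o(1))\,\eps^2\int_0^Tp_T|u|^2 .
\end{equation}
The same bound holds for $\xi$ alone. Note that $\eps^2\le\delta$. As before, we state the main step in a form that also serves for Theorem \ref{th:short}.

\begin{proposition}\label{prop:upper}
Assume (T) and (D$^+$), and let $1\le T'\le T$. Let $S$ be a fixed Fourier multiplier that preserves real functions, with a continuous symbol satisfying $S(i\omega)\sim(i\omega)^r/B$ as $|\omega|\to\infty$. Let $Z$ be a statistic such that
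\begin{equation}\label{Zdec}
Z=f+S(\xi+d)+\zeta\quad\text{on }(0,T'),
\end{equation}
where $\zeta$ is a random element of $H^1(0,T')$. Then the estimator \eqref{estimator}, built from $Z$ and $S$ with right endpoint $T'$, satisfies
\[
\E\|\hat f_n-f\|^2_{[0,T']}\le(1+o(1))\big(P_n+\E\|\zeta\|^2_{[0,T']}\big)+o(1)\,\E\|\zeta\|^2_{H^1(0,T')} .
\]
\end{proposition}

\begin{proof}
The estimator uses $Z$ only through test functions in $C_c^\infty(0,T')$. We may thus regard $f$ as defined on $\R$ with $\|f\|_{H^m}\le A$. Put $F=\chi f$ and $\theta_j=\Pi_jF$. For each $k\ge1$,
\begin{equation}\label{chi}
\|\chi^{(k)}\|_\infty\le C_kL^k,\qquad|\mathcal F\chi(x)|\le C_kL^{k-1}|x|^{-k}.
\end{equation}

\emph{Step 1: the signal.} By the mean value theorem and Peetre's inequality,
\[
|\jb\omega^m-\jb{\omega-x}^m|\le C|x|\jb x^{m+1}\jb\omega^{-1}\jb{\omega-x}^m .
\]
Together with \eqref{chi} this gives $\|\jb D^mF-\chi\jb D^mf\|_{H^1}\le CL^{m+2}$. Since $\|\chi\jb D^mf\|\le A$,
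\begin{equation}\label{signal}
\frac1{2\pi}\int_{|\omega|>h^{-1/2}}|\omega|^{2m}|\mathcal FF(\omega)|^2d\omega\le(A+CL^{m+2}h^{1/2})^2=A^2+o(1).
\end{equation}

\emph{Step 2: the noise passing through $S$.} Let $u$ have its spectrum in $[-\omega_j,\omega_j]$. Leibniz's rule and $\omega_j\ge L$ give $\|\chi u\|_{H^k}\le C\omega_j^k\|u\|$ for integer $k$, and hence for $k=r$ by interpolation. By duality, $\Pi_j\chi S$ has norm at most $C\omega_j^r$ on $L_2$. So Lemma \ref{lem:block} applies with $b=\Pi_j\chi Sd$, $N=\Pi_j\chi S\xi$ and $a=a_j$. The variance of the block is
\[
v_j=\frac1{2\pi}\int_{\cB_j}\E|\langle\xi,S^*(\chi e_\omega)\rangle|^2d\omega .
\]
Uniformly in $|\omega|\ge L^2$,
\[
\|S^*(\chi e_\omega)-\overline{S(i\omega)}\chi e_\omega\|^2=\frac1{2\pi}\int|S(i\omega+ix)-S(i\omega)|^2|\mathcal F\chi(x)|^2dx=o(T|\omega|^{2r}).
\]
Indeed, for $|x|\le|\omega|^{3/4}$ the difference of symbols is $o(|\omega|^r)$, and $\|\chi\|^2\le T$. For larger $|x|$ the difference is $O(|x|^{4r/3})$, while $L\le|x|^{2/3}$ and hence $|\mathcal F\chi(x)|\le C_k|x|^{-k/3}$. By \eqref{noise},
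\begin{equation}\label{vj}
v_j\le(1+o(1))\frac{\bar p\,\delta}{2\pi B^2}\int_{\cB_j}|\omega|^{2r}d\omega\qquad\text{uniformly in }j\ge1 .
\end{equation}
For $\omega\in\cB_0$, Leibniz's rule and interpolation give $\|\chi e_\omega\|^2_{H^r}\le CT\omega_0^{2r}$. Therefore
\begin{equation}\label{v0}
\E\|\Pi_0\chi S(\xi+d)\|^2\le C\delta L^{4r+2}=o(P_n).
\end{equation}

\emph{Step 3: the interior.} First suppose that $\zeta=0$. There are $J=O(L^2)$ blocks. To those with $\omega_{j-1}>L/h$ apply \eqref{blk2}. By \eqref{signal}, their total risk, together with the energy of $F$ at frequencies above $\omega_J$, is at most
\[
C(h/L)^{2m}+CJ\delta^{1-2r}e^{-cL^2}=o(P_n).
\]
To the other blocks with $j\ge1$ apply \eqref{blk1} and Minkowski's inequality. By \eqref{vj}, the squared remainders sum to at most $L^C\delta h^{-2r-1/2}=o(P_n)$. In the main terms choose $\lambda_j=1$ if $\omega_{j-1}\le h^{-1/2}$, and $\lambda_j=(1-(h\omega_{j-1})^m)_+$ otherwise. By \eqref{signal}, \eqref{vj} and $\omega_j/\omega_{j-1}\to1$,
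\[
\sum_j\big[(1-\lambda_j)^2\|\theta_j\|^2+\lambda_j^2v_j\big]\le(1+o(1))\Big[A^2h^{2m}+\Lambda\int_0^1x^{2r}(1-x^m)^2dx\Big].
\]
By \eqref{pinsker}, we conclude that $\E\|(I-\Pi_0)(\hat F-F)\|^2\le(1+o(1))P_n$ when $\zeta=0$.

Now restore $\zeta$. By orthogonality of the blocks and the Lipschitz property, $(I-\Pi_0)\hat F$ changes in norm by at most
\[
2\|(I-\Pi_0)(\chi\zeta)\|\le2L^{-2}\|(\chi\zeta)'\|\le CL^{-1}\|\zeta\|_{H^1(0,T')} .
\]
This bound is pathwise, so dependence between $\zeta$ and $\xi$ does not matter. By \eqref{v0}, the root mean squared error in block $0$ is at most $(\E\|\zeta\|^2_{[0,T']})^{1/2}+o(\sqrt{P_n})$. That block is orthogonal to the others. Hence $\E\|\hat F-F\|^2$ obeys the bound of the proposition.

\emph{Step 4: the ends.} We treat $E=(0,1/L)$; the other end is identical. The moment conditions give $|\mathcal FK(\omega)-1|\le C_k|\omega|^k$ for every real $k>0$. Hence
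\begin{equation}\label{approx}
\|\cK_ju-u\|_E\le C_k2^{-jk}\|u\|_{H^k}.
\end{equation}
Since $\chi_0S$ maps $L_2$ boundedly into $H^{-r}$, the operator $\cK_jS:L_2(\R)\to L_2(E)$ has norm at most $C2^{jr}$. So Lemma \ref{lem:block} applies with $a=a'_j$. The test function defining $(\cK_ju)(t)$ has squared $H^r$-norm at most $C2^{j(2r+1)}$. By \eqref{noise}, the variance of the $j$th block is at most $C\delta L^{-1}2^{j(2r+1)}$.

Suppose first that $\zeta=0$, and let $N=L^{1/(4r+2)}$. Use \eqref{blk1} with $\lambda=1$ when $2^j\le N/h$. Use \eqref{blk2} and \eqref{approx} for the other blocks, and \eqref{approx} for $\cK_{J'}f-f$. Block $0$ contributes $O(\sqrt\delta)$. The triangle inequality and summation of geometric series give
\[
(\E\|\hat f^{\,e}-f\|_E^2)^{1/2}\le C\Big[\sqrt{\frac\delta L}\Big(\frac Nh\Big)^{r+\frac12}+L\sqrt\delta\Big(\frac Nh\Big)^r+\Big(\frac hN\Big)^m+\delta^{\frac12-r}e^{-cL^2}\Big]=o(\sqrt{P_n}).
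\]
To restore $\zeta$, extend it to $H^1(\R)$ with comparable norm. By \eqref{approx} with $k=1$ and $\|\zeta\|_\infty\le C\|\zeta\|_{H^1}$, its $j$th block has norm at most $C\min\{L^{-1/2},2^{-j}\}\|\zeta\|_{H^1}$. Thus $\hat f^{\,e}$ changes in norm by at most $CL^{-1/4}\|\zeta\|_{H^1(0,T')}$.

Since $\hat f_n-f=(\hat F-F)+(1-\chi)(\hat f^{\,e}-f)$, the proposition follows.
\end{proof}

We now prove the theorem. By \eqref{inversion} and causality, \eqref{Zdec} holds with $T'=T$ and $\zeta=\psi_0*(\xi+d)$. Since $\psi_0(0)=0$, we have $\zeta'=\psi_0'*(\xi+d)$. Apply \eqref{noise} at each $t\in[0,T]$ and integrate. This gives
\begin{equation}\label{zeta}
\E\|\zeta\|^2_{[0,T]}\le(1+o(1))|\psi_0|_T^2,\qquad \E\|\zeta'\|^2_{[0,T]}\le(1+o(1))|\psi_0'|_T^2 .
\end{equation}
The theorem follows from Proposition \ref{prop:upper}, \eqref{semi} and $\delta=o(P_n)$. \qed

\subsection*{Proof of Corollaries \ref{cor:main} and \ref{cor:iff}}

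Corollary \ref{cor:main}(a) combines Theorems \ref{th:lower}(b) and \ref{th:upper}.

In (b), conditions (D$^+$) and (D$^-$) hold with two constant functions $p$, and the zero estimator gives $R_n\le A^2$. By passing to subsequences it suffices to treat three cases. If $\delta\to0$ and $V_n\to0$, use Theorems \ref{th:lower}(b) and \ref{th:upper}. If $\delta\to0$ and $V_n\ge c$, use Theorem \ref{th:lower}(c). Finally, let $\delta\ge c$, and suppose that $R_n\to0$. Define $\sigma_n$ by $(\sigma_n^2T^2/n)^\gamma=\sqrt{R_n}+1/n$, so that $\sigma_n\le\sigma$ for large $n$. Lowering the noise level cannot increase the minimax risk. The proof of Theorem \ref{th:lower}(a), with $\sigma_n$ in place of $\sigma$, then gives $R_n\ge c(\sqrt{R_n}+1/n)$, a contradiction.

For Corollary \ref{cor:iff}, write $V_n=\delta w(T)$, where $w(T)=T^{-1}\int_0^T\int_0^x\psi^2(t)\,dt\,dx$. If $\psi\in L_2$, then $w$ is bounded and $V_n=o(P_n)$. Otherwise $w$ increases to infinity. Choose $T^2/n=\max\{n^{-1/2},w(n^{1/4})^{-1/2}\}$. Then (T) holds and $V_n\to\infty$, so $R_n\asymp1$. \qed

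\subsection*{Proof of Theorem \ref{th:short}}

Since $L\le\log n+C$, we have $T'/T\to1$. Removing the principal parts of $1/\tg$ gives
\[
1/\tg=S_1+\tilde\psi_\im+\tilde\psi_+ ,
\]
where the last two terms are rational. The function $S_1$ is analytic for $\re s>0$, continuous up to the boundary, and asymptotic to $s^r/B$. So it defines a causal multiplier. As in stable inversion, we use that for $\re s<s_*$ the function $\tilde\psi_+$ is the two-sided Laplace transform of $-\psi_+\1_{t<0}$.

\emph{Upper bound.} In Section \ref{sec:est} take
\[
\psi_0(t)=\psi_\im(t)-\psi_\im(0)e^{-t}\quad(t\ge0),\qquad S(s)=S_1(s)+\tilde\psi_+(s)+\frac{\psi_\im(0)}{s+1}.
\]
Form $Z=S\bar Y+\psi_0*\bar Y$ from all the data, and build the estimator with right endpoint $T'$. Identity \eqref{inversion} still holds, as two-sided Laplace transforms in the strip $0<\re s<s_*$ show. The only noncausal part of $S$ is convolution with $-\psi_+\1_{t<0}$. Therefore \eqref{Zdec} holds with
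\[
\zeta=\psi_0*(\xi+d)+\zeta_1,\qquad \zeta_1(t)=\int_T^\infty\psi_+(t-u)q(u)\,du .
\]
Fix $a\in(\gamma s_*,s_*)$. Both $\psi_+(t)$ and $\psi_+'(t)$ are $O(e^{at})$ for $t<0$, and $\|q\|\le C$. Hence
\[
\|\zeta_1\|^2_{H^1(0,T')}\le Ce^{-2a(T-T')}=C\delta^{a/s_*}=o(P_n).
\]
The other part of $\zeta$ obeys \eqref{zeta}. We have $|\psi_0|_T=(V_n^\im)^{1/2}+O(\sqrt\delta)$, and the calculation in Proposition \ref{prop:V}(a) gives $|\psi_0'|^2_T=O(V_n^\im)$. Proposition \ref{prop:upper} now bounds the risk by $(1+o(1))(P_n+V_n^\im)$.

\emph{Lower bound.} We may assume \eqref{strongD}. If there are no imaginary zeros, apply Proposition \ref{prop:lower} with $\phi=0$. Otherwise take a probability density $\kappa\in C_c^\infty(0,\eta)$ with $\eta<1$, and put
\[
\phi^\circ=S_1\kappa+(\psi_\im\1_{t>0}-\psi_+\1_{t<0})*\kappa,\qquad \phi(t)=\chi_1(t)\,\phi^\circ(t-N).
\]
Two-sided Laplace transforms give $g*\phi^\circ=\kappa$ on $\R$. The function $\phi^\circ$ and its derivative decay exponentially at $-\infty$. Hence $g*\phi=\kappa(\cdot-N)+k_N$, where $\|k_N\|_1+\|k_N'\|_1\to0$ as $N\to\infty$. So (i) holds. The norm in (iii) is at most
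\[
\max_{|x-x'|\le(N+1)/T}\big(p(x)/p(x')\big)^{1/2}+C\|k_N\|_1 .
\]
Since $T\to\infty$, we can fix $N$ so that (iii) holds with $c_0=1+\eta$.

For large $t$, the function $\phi$ is an exponential polynomial plus a function with all derivatives in $L_2$. The leading coefficients are those of $\psi_\im$, multiplied by $e^{-sN}\tilde\kappa(s)$ at the corresponding imaginary zeros $s$. These factors have modulus at least $1-C\eta$. The calculation in Proposition \ref{prop:V}(a), with $T'/T\to1$, gives
\[
|\phi|^2_{T'}\ge(1-C\eta+o(1))V_n^\im,\qquad |\phi^{(j)}|_T^2=O(V_n^\im).
\]
Thus (ii) holds for small $\eta$. Both lower bounds now follow from Proposition \ref{prop:lower}, with $M$ chosen as in the proof of Theorem \ref{th:lower}(b) and (c). \qed

\end{document}
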